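\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\Dpt}{\mathrm{Dpt}(J)}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sI}{\mathsf I}
\newcommand{\sK}{\mathsf K}
\newcommand{\sG}{\mathsf G}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\w}{\wedge}
\newcommand{\om}{\omega}

\begin{document}
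\title{Maximal nilpotent complex structures in arbitrary step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nilpotent complex structure on a nilpotent Lie algebra $\g$ of real dimension $2n$ is maximal nilpotent (MaxN) if its step is $n$. Gao, Zhao and Zheng proved a structure theorem for the case where $\g$ is $3$-step, which forces the first Betti number $b_1$ to be $n/2+O(1)$. We prove a structure theorem for every step $s\geq3$. For fixed $s$, the least possible $b_1$ has order $n^{1/(s-2)}$, and it is $\sqrt n+O(1)$ for $s=4$. For $s\leq5$ the greatest possible $b_1$ is $\lfloor (n+s)/2\rfloor+1$. For $s=3$ we list all the structure equations in every dimension $n\geq5$. We also show that every triple $3\leq s\leq t\leq n$ occurs as the step of $\g$, the step of a nilpotent complex structure, and the complex dimension.
\end{abstract}

\subjclass[2020]{17B30, 22E25, 53C30}
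\keywords{nilmanifolds, maximal nilpotent complex structures, first Betti number}
\maketitle
\tableofcontents

\section{Introduction}
Let $M=\Gamma\backslash G$ be a compact quotient of a simply connected nilpotent Lie group, with a left invariant complex structure $J$. Much of its geometry can be read from the pair $(\g,J)$, where $\g$ is the Lie algebra of $G$; see \cite{Sal,CFGU,Rol} for the foundations and \cite{COUV} for complex dimension three. For instance, $b_1(M)=\dim\g/[\g,\g]$ by \cite{Nom}. We call this number $b_1$ whether or not a lattice exists. The dimension of a pair always means $n=\dim_\C\g$.

Consider the two descending series
\[\g^0=\g,\quad \g^{k}=[\g,\g^{k-1}],\qquad\qquad F_1=\g,\quad F_{k+1}=[\g,F_k]+J[\g,F_k].\]
The step $\nu(\g)$ is the least $s$ with $\g^s=0$. The structure $J$ is \emph{nilpotent} if $F_{t+1}=0$ for some $t$, and the least such $t$ is $\nu(J)$. By \cite[Theorem 1.2]{GZZ}, this agrees with the original definition of Cordero, Fern\'andez, Gray and Ugarte \cite{CFGU}, who proved that $\nu(\g)\leq\nu(J)\leq n$. Gao, Zhao and Zheng \cite{GZZ} showed that $\nu(\g)=2$ implies $\nu(J)\leq3$ (see also \cite{Zh,Bar}), whereas $\nu(\g)=3$ is compatible with $\nu(J)=n$ for all $n\geq3$. They called a pair with $\nu(J)=n$ \emph{maximal nilpotent}, or MaxN. Latorre and Ugarte \cite{LU} have since studied obstructions to astheno-K\"ahler and strongly Gauduchon metrics on such nilmanifolds.

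For a MaxN pair, each $L_k=F_k/F_{k+1}$, $1\leq k\leq n$, is a complex line. Let $\Dpt$ be the set of those $k$ for which $\g^1\cap F_k$ does not map onto $L_k$. This is the index set introduced in \cite{GZZ}, and $b_1=|\Dpt|+1$. The main result of that paper \cite[Theorem 1.13, Corollary 1.14]{GZZ} concerns $\nu(\g)=3$ and $n\geq5$. It says that the indices $3,\dots,n-2$ lie alternately inside and outside $\Dpt$, it provides a coframe reflecting this alternation, and it yields
\begin{equation}\label{gzz}
\lfloor n/2\rfloor+1\leq b_1\leq\lfloor (n+5)/2\rfloor .
\end{equation}

\begin{question}
What replaces the alternation and the bounds \eqref{gzz} when $\nu(\g)>3$? Which MaxN pairs with $\nu(\g)=3$ actually exist?
\end{question}

Our answer to the first part uses the following invariant.

\begin{definition}
For a MaxN pair and $x\in\g$, let $\phi_k(x):L_k\to L_{k+1}$ be the real linear map induced by $\operatorname{ad}x$. Put $w_k=\sI$ if the images of all the $\phi_k(x)$ span a real line, $w_k=\sK$ if these maps have a common nonzero kernel, and $w_k=\sG$ otherwise. We call $w_1\cdots w_{n-1}$ the \emph{word} of $J$.
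\end{definition}

The first two cases exclude each other, and every $k\geq2$ in $\Dpt$ has $w_{k-1}=\sI$ (Lemma \ref{letters}).

\begin{theorem}\label{structure}
Let $s\geq3$, and let $(\g,J)$ be MaxN of dimension $n\geq3$ with $\nu(\g)\leq s$. Among any $s$ consecutive letters of its word, some $\sI$ precedes some $\sK$. Moreover,
\[\dim_\R\g/\g^{s-2}\geq\lfloor n/2\rfloor+1,\qquad b_1\leq n+1-\Big\lfloor\frac{n-2}{s-1}\Big\rfloor .\]
\end{theorem}

For $s=3$ this gives back the alternation and both bounds in \eqref{gzz}. The number $s$ of letters cannot be reduced, and no periodicity survives for $s\geq4$ (Example \ref{gaps}). The first inequality allows $b_1$ to be much smaller than $n$ once $s\geq4$, and this does happen. Let $b_{\min}(n,s)$ be the least $b_1$ of a MaxN pair of dimension $n$ with $\nu(\g)\leq s$.

\begin{theorem}\label{min}
For all $n,s\geq3$,
\[(n/3)^{1/(s-2)}<b_{\min}(n,s)\leq(s-2)\big\lceil (n/2)^{1/(s-2)}\big\rceil+2 .\]
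In step four, $\sqrt n-\frac12<b_{\min}(n,4)<\sqrt n+\frac72$.
\end{theorem}

The lower bound for $s-1$ shows that, for fixed $s\geq4$ and large $n$, our examples have step exactly $s$. At the other end of the range we have the following.

\begin{theorem}\label{max}
For all $3\leq s\leq n$ there is a MaxN pair of dimension $n$ with $\nu(\g)=s$ and $b_1=\lfloor(n+s)/2\rfloor+1$. Conversely, a MaxN pair of dimension $n$ with $\nu(\g)=s$ satisfies
\[b_1\leq\lfloor(n+s)/2\rfloor+1\]
if $s\leq5$, and also for every $s$ if $\sG$ does not occur in its word.
\end{theorem}

The examples for Theorems \ref{min} and \ref{max} have structure constants in $\mathbb Q(\sqrt{-1})$, so they give compact nilmanifolds by \cite{Mal}. Taking products with abelian factors, we obtain the sharpness of $\nu(\g)\leq\nu(J)\leq n$ in higher step, a matter raised in \cite{GZZ}. The case $s=t=n$ is already in \cite{Mil}.

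\begin{corollary}
For all $3\leq s\leq t\leq n$ there is a pair of dimension $n$ with $\nu(\g)=s$ and $\nu(J)=t$.
\end{corollary}

We turn to the second part of the question. For a coframe $\om^1,\om^2,\dots$ of $(1,0)$-forms and any $(1,0)$-form $\tau$, write
\[\theta=\om^1,\qquad e^k=\om^k+\bar\om^k,\qquad \br\tau=\theta\w\bar\tau+\tau\w\bar\theta .\]

\begin{definition}\label{standard}
Fix $\kappa\in\{2,3\}$. Put $d\theta=0$ and $d\om^2=\theta\w\bar\theta$, and put $d\om^3=\br{\om^2}$ if $\kappa=3$. For $k=\kappa,\kappa+2,\dots$ put
\[d\om^{k+1}=\theta\w(\ii a_ke^k+c_ke^2),\qquad d\om^{k+2}=\br{\om^{k+1}}+2c_k\,\om^2\w\bar\om^2 .\]
Here $(a_k,c_k)=(1,0)$ with at most one exception. The permitted exceptions are $(1,c)$ with $c\in\R\setminus\{0\}$, or $(0,1)$, for $k=2$; $(1,\pm1)$ for an even $k\geq4$; and $(1,1)$ for an odd $k$. The first $m\geq3$ equations define a \emph{standard pair} of dimension $m$.
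\end{definition}

With no exception, these are the two families of \cite[Example 1.4]{GZZ}. In a standard pair, let $V^1$ be the space of closed complex $1$-forms. Let $U$ be the span of $\om^2$ and of the $\om^{\ell}$ with $\kappa<\ell\leq m$ and $\ell\not\equiv\kappa\pmod 2$. For $\tau\in U$ we have $d\tau=\theta\w u(\tau)$, where $u(\tau)$ is a unique combination of $\bar\theta$ and the closed $e^k$, $k\geq2$. Let $Z$ be the complex span of the $2$-forms
\begin{equation}\label{Z}
\theta\w\epsilon,\qquad\theta\w\tau,\qquad\theta\w\bar\tau-\overline{u(\tau)}\w\om^2,\qquad u(\tau)\w\tau\qquad(\epsilon\in V^1,\ \tau\in U).
\end{equation}

\begin{theorem}\label{three}
A pair of dimension $n\geq5$ is MaxN with $\nu(\g)=3$ if and only if it has a coframe of one of the following two kinds.
\begin{enumerate}
\item[(A)] The first $n-1$ equations define a standard pair, and $d\om^n$ is an element of its space $Z$ that involves $\om^{n-1}$ or $\bar\om^{n-1}$.
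\item[(B)] The first $n-2$ equations define a standard pair, and in terms of this pair
\begin{align}
d\om^{n-1}&=\br\tau-\psi\w\om^2+\theta\w\epsilon,\qquad \psi=u(\tau)+\overline{u(\tau)},\label{B1}\\
d\om^n&=\theta\w e^{n-1}+e^2\w\gamma-\bar\epsilon\w\om^2+\zeta.\label{B2}
\end{align}
Here $\tau,\gamma\in U$, $\epsilon\in V^1$, $\zeta\in Z$, $u(\gamma)\equiv\psi$ modulo $\theta$ and $e^2$, and the right side of \eqref{B1} involves $\om^{n-2}$ or $\bar\om^{n-2}$.
\end{enumerate}
Two standard pairs of the same dimension $m\equiv\kappa\pmod2$ are isomorphic only if their equations coincide.
\end{theorem}

\begin{corollary}\label{four}
For $n\geq6$ and $\nu(\g)=3$, exactly four sets occur as $\Dpt$, namely
\[\{1,2\}\cup\{3\leq k\leq m: k\equiv m \bmod 2\},\qquad m=n-3,\ n-2,\ n-1,\ n.\]
In particular, every value of $b_1$ allowed by \eqref{gzz} is attained.
\end{corollary}

Three things are left undetermined. For $s\geq5$, Theorem \ref{min} gives the exponent but not the leading constant. For $s\geq6$, we do not know whether the upper bound of Theorem \ref{max} holds without a hypothesis on the word. Finally, the list in Theorem \ref{three} is exhaustive, but different parameters in its last equations may give isomorphic pairs.

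\section{The word of a MaxN complex structure}\label{word}
Let $(\g,J)$ be MaxN. A $1$-form has \emph{index} $k$ if it vanishes on $F_{k+1}$ but not on $F_k$. We only use $(1,0)$-coframes in which $\om^k$ has index $k$. By \cite[Corollary 1.6]{GZZ}, structure equations with $d^2=0$ define a MaxN pair with such a coframe exactly when each $d\om^k$ is a combination of the forms $\om^i\w\om^j$ and $\om^i\w\bar\om^j$ with $i,j<k$, and involves $\om^{k-1}$ or $\bar\om^{k-1}$ if $k\geq2$. The first $m$ equations define the MaxN pair $\g/F_{m+1}$, which we call a \emph{truncation}. Truncating increases neither the step nor $b_1$.

Let $V^j$ be the annihilator of $\g^j$ in $\g^*_\C$, so that $V^j=\{\alpha:d\alpha\in\bigwedge^2V^{j-1}\}$. Write $\gr_k\g^j$ for the image of $\g^j\cap F_k$ in $L_k$. The real forms in $V^j$ that vanish on $F_{k+1}$ induce on $L_k$ exactly the annihilator of $\gr_k\g^j$. In particular, $k\in\Dpt$ if and only if there is a closed real $1$-form of index $k$.

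\begin{lemma}\label{letters}
\begin{enumerate}
\item The letters are well defined, and $w_1=\sI$.
\item If $\phi_k(x)=0$ for some $x\notin F_2$, then $w_k=\sG$.
\item If $k\in\Dpt$ and $k\geq2$, then $w_{k-1}=\sI$. Moreover, $1,2\in\Dpt$ and $b_1=|\Dpt|+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\phi_k\neq0$ by the definition of $F_{k+1}$, and $\phi_k(\g^1)=0$ by the Jacobi identity. Put $C(x)=\phi_k(x)J-J\phi_k(x)$. The vanishing of the Nijenhuis tensor gives $C(Jx)=JC(x)$. Hence $C$ vanishes on $F_2=\g^1+J\g^1$ and is complex linear on $L_1$. If $C=0$, all the $\phi_k(x)$ are complex linear, so that neither $\sI$ nor $\sK$ applies. This proves (2).

If both $\sI$ and $\sK$ applied, the $\phi_k(x)$ would be real multiples of a single map. The same would hold for the $C(x)$, and $C(Jx)=JC(x)$ would force $C=0$, a contradiction. Since $\phi_1$ factors through the line $\bigwedge^2_\R L_1$, we have $w_1=\sI$.

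Finally, $\gr_1\g^1=0$, and $\gr_2\g^1$ is the image of $\phi_1$, which is a line. For $k\geq2$ the space $\gr_k\g^1$ contains the nonzero image of $\phi_{k-1}$. Summing the codimensions of the $\gr_k\g^1$ gives (3).
\end{proof}

\begin{lemma}\label{composite}
If no $\sI$ precedes a $\sK$ in $w_a\cdots w_{a+p-1}$, then some composite $\phi_{a+p-1}(x_p)\cdots\phi_a(x_1)$ is nonzero. In particular $\gr_{a+p}\g^p\neq0$.
\end{lemma}

\begin{proof}
Put $R_a=L_a$, and let $R_{k+1}$ be the span of $\phi_k(\g)R_k$. Suppose that $R_{a+p}=0$. Let $i$ be the first index with $R_{i+1}\neq L_{i+1}$, and let $j$ be the first with $R_{j+1}=0$. Then $R_{i+1}$ is the whole image of $\phi_i$, so it is a line. Thus $w_i=\sI$ and $j>i$. As $\phi_j$ kills $R_j\neq0$, we have $w_j=\sK$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Since $\g^s=0$, the first assertion follows from Lemma \ref{composite}.

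Suppose that $k\leq n-2$ and $\gr_k\g^{s-2}=L_k$. Then all composites $\phi_{k+1}(y)\phi_k(x)$ vanish, so $w_kw_{k+1}=\sI\sK$. This cannot happen for two consecutive values of $k$. The indices $1$ and $2$ contribute at least $3$ to the codimension of $\g^{s-2}\subseteq\g^1$, which suffices for $n=3$. For $n\geq4$, the indices $3,\dots,n-2$ contribute at least $\lfloor(n-4)/2\rfloor$ more. This gives the first inequality.

Any $s-1$ consecutive letters of $w_2\cdots w_{n-1}$ include a $\sK$, as one sees by adding the preceding letter. Each $w_j=\sK$ excludes $j+1$ from $\Dpt$. This gives the second inequality.
\end{proof}

\section{Proof of the upper bound in Theorem \ref{max}}
Call $k\geq2$ a \emph{double} if $k-1,k\in\Dpt$, and a \emph{gap} if $k-1,k\notin\Dpt$. For $0\leq i<k$, let $r(i,k)$ be the largest $a$ with $\g^a\cap F_{i+1}\not\subseteq F_{k+1}$. This number is nondecreasing in $k$ and is at most $\nu(\g)-1$.

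\begin{lemma}\label{double}
To each double $k$ one can attach an integer $i=i(k)$ with $0\leq i\leq k-2$ such that $r(i,k)>r(i,k-1)$, and such that either $i=0$ or $w_i=\sG$.
\end{lemma}

\begin{proof}
Choose $\om^k$ with closed real part, and let $f$ be its imaginary part. Then $\Omega=df$ is a closed real $(1,1)$-form on $\q=\g/F_k$, so its kernel is $J$-invariant. We use the symbols $F_j$ also for their images in $\q$. The image of $\phi_{k-1}$ is killed by the real part of $\om^k$, hence not by $f$. Therefore $\ker\Omega\cap F_{k-1}=0$. Let $i\geq0$ be the least integer with $\ker\Omega\cap F_{i+1}=0$.

For $z\in\g^a\cap F_{i+1}$ with $z\notin F_k$, there is then a $y$ with $f([z,y])\neq0$. The vector $[z,y]$ lies in $\g^{a+1}\cap F_{i+1}$ but not in $F_{k+1}$. Thus $r(i,k)>r(i,k-1)$.

Suppose that $i\geq1$. The space $\ker\Omega\cap F_i$ is nonzero and $J$-invariant, so it maps onto $L_i$. Let $e$ be a closed real form of index $k-1$. As $\ker\Omega\cap F_{i+1}=0$, there is an $x\in\q$ with $\Omega(z,x)=e(z)$ for all $z\in F_{i+1}$. For $v\in\ker\Omega\cap F_i$ and $y\in\q$, the equation $d\Omega=0$ gives
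\[\Omega([v,x],y)=\Omega([v,y],x)=e([v,y])=0 .\]
So $[v,x]\in\ker\Omega\cap F_{i+1}=0$, and hence $\phi_i(x)=0$.

The subspace $F_{k-1}$ is central in $\q$ and $J$-invariant. As $\Omega$ is closed and of type $(1,1)$, it follows that $\Omega(F_{k-1},\q^1+J\q^1)=0$. But $e$ is nonzero on $F_{k-1}$, so $x\notin F_2$. Lemma \ref{letters}(2) now gives $w_i=\sG$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{max}]
Let $p$ and $q$ be the numbers of doubles and gaps. Counting over the $n-1$ pairs of consecutive indices gives $2|\Dpt|\leq n+1+p-q$. So it suffices to show that $p-q\leq s-1$. By Lemma \ref{double}, at most $s-1$ doubles have $i(k)=0$. This settles the case in which $\sG$ does not occur.

Now let $k$ be a double with $i=i(k)\geq1$. As $w_i=\sG$ and $w_1=w_{k-2}=\sI$, we have $2\leq i\leq k-3$. Consider a string of $l$ consecutive letters that ends at a position in $[i,k-2]$. If no $\sI$ precedes a $\sK$ in it, then $r(i,k-1)\geq l$ by Lemma \ref{composite}. There are three cases.
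\begin{enumerate}
\item[(a)] $w_{i-1}\neq\sI$. The string $w_{i-1}w_iw_{i+1}$ gives $r(i,k-1)\geq3$, and $i+1$ is a gap.
\item[(b)] $w_{i-1}=\sI$ and $w_{i+1}=\sK$. Then $i+2\leq k-2$. The string $w_iw_{i+1}w_{i+2}$ gives $r(i,k-1)\geq3$, and $i+2$ is a gap.
\item[(c)] $w_{i-1}=\sI$ and $w_{i+1}\neq\sK$. The string $w_{i-1}w_iw_{i+1}$ gives $r(i,k-1)\geq3$. If $i\geq3$, adding $w_{i-2}$ to it gives $r(i,k-1)\geq4$.
\end{enumerate}
In all cases $r(i,k)\geq4$, so $s\geq5$. This proves the bound for $s\leq4$.

Let $s=5$. Then $r(i,k-1)=3$ and $r(i,k)=4$, so each $i\geq1$ is attached to at most one double, and (c) forces $i=2$. The gaps produced in (a) and (b) are distinct, because (b) for $i$ requires $w_{i+1}=\sK$ while (a) for $i+1$ requires $w_{i+1}=\sG$. If (c) does not occur, then $p-q\leq4$. If it does, then $3\notin\Dpt$ and $r(0,4)\geq3$. The doubles with $i(k)=0$ are then $k=2$ and at most one other, so $p-q\leq3$.
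\end{proof}

\section{Examples}
We shall often use the identities
\begin{equation}\label{ids}
d\br\tau=-\theta\w\bar\theta\w(u+\bar u)\quad\text{if } d\tau=\theta\w u,\qquad\qquad d(\om^2\w\bar\om^2)=\theta\w\bar\theta\w e^2,
\end{equation}
the second of which assumes $d\om^2=\theta\w\bar\theta$. Suppose that a MaxN pair of dimension $m\geq2$ has a closed real form $e$ of index $m$. Following \cite[Example 1.4]{GZZ}, we may append two forms by
\begin{equation}\label{link}
d\sigma=\ii\theta\w e,\qquad d\rho=\br\sigma .
\end{equation}
Then $\sigma\in V^2$, $\rho\in V^3$, $m+1\notin\Dpt$, and $\rho+\bar\rho$ is a closed form of index $m+2$. So the operation can be repeated.

\subsection{Large first Betti number and arbitrary spacing}
\begin{proof}[Proof of the existence statement in Theorem \ref{max}]
Start from the equations
\[d\om^k=\sum_{i+j=k}\om^i\w\bar\om^j,\qquad 1\leq k\leq s.\]
They describe the abelian complex structure on $\mathfrak{aff}(A)$ of \cite{BD}, for $A=x\R[x]/(x^{s+1})$. The series $\om=\sum\om^kx^k$ satisfies $d\om=\om\w\bar\om=-d\bar\om$. Hence $d^2=0$ and all the $e^k$ are closed. The word is $\sI^{s-1}$, so the step is $s$ by Lemma \ref{composite}. Apply \eqref{link} repeatedly and truncate at $n$. The step remains $s$, and $|\Dpt|=s+\lfloor(n-s)/2\rfloor$.
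\end{proof}

\begin{example}\label{gaps}
Let $e$ be as in \eqref{link}, let $p\geq2$, and put $z=\exp(\pi\sqrt{-1}/p)$. Write $\theta=\alpha-z\beta$ with $\alpha,\beta$ real. With $x_0=y_0=e$, append real forms satisfying
\[dx_j=\alpha\w x_{j-1},\quad dy_j=\beta\w y_{j-1}\quad(1\leq j<p),\qquad df=\alpha\w x_{p-1}+\beta\w y_{p-1},\qquad de'=0 .\]
Declare $\tau^j=x_j-z^jy_j$, for $j<p$, and $\tau^p=e'+\ii f$ to be of type $(1,0)$. We have $d\tau^1=\theta\w e$. For $1\leq j<p$, the form $d\tau^{j+1}$ is a multiple of $\alpha\w x_j-z^{j+1}\beta\w y_j$, which vanishes modulo $\theta$ and $\tau^j$. So the new pair is MaxN. Its new letters are $\sK\,\sG^{p-2}\,\sI$, and its new forms lie in $V^{p+1}$.

It follows that every set $\{1\}\cup\{2=k_0<k_1<\dots<k_l=n\}$ with $2\leq k_j-k_{j-1}\leq s-1$ is $\Dpt$ for a pair of step at most $s$. Taking $p=s-1$ shows that $s-1$ letters do not suffice in Theorem \ref{structure}.
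\end{example}

\subsection{Small first Betti number}
The operation \eqref{link} raises $b_1$ by one for every two new dimensions. To do better we must continue the chain from a real form that is not closed.

\begin{lemma}\label{closing}
In a MaxN pair of dimension $m$, let $e_a$ be closed real forms, and let $\sigma_a$ be $(1,0)$-forms with $d\sigma_a=\ii\theta\w e_a$. The imaginary $(1,1)$-forms $H_{ab}=\ii(\sigma_a\w\bar\sigma_b-\sigma_b\w\bar\sigma_a)$ satisfy
\begin{equation}\label{H}
dH_{ab}=e_a\w\br{\sigma_b}-e_b\w\br{\sigma_a}.
\end{equation}
Suppose that $\eta$ is a real form of index $m$, that $d\eta=\sum c_{ab}\,e_a\w e_b$ with $c_{ab}\in\R$, and that the $e_a$ and $\sigma_a$ have index less than $m$. Then
\begin{equation}\label{close}
d\tau=\ii\theta\w\eta+\tfrac12\sum c_{ab}(e_a\w\sigma_b-e_b\w\sigma_a),\qquad d\pi=\br\tau-\tfrac12\sum c_{ab}H_{ab}
\end{equation}
define a MaxN extension in which $\tau\in V^3$, $\pi\in V^4$, and $\pi+\bar\pi$ is closed.
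\end{lemma}

\begin{proof}
We have $d(\sigma_a\w\bar\sigma_b)=\ii(e_b\w\sigma_a\w\bar\theta-e_a\w\theta\w\bar\sigma_b)$, which gives \eqref{H}. Next,
\[d(e_a\w\sigma_b-e_b\w\sigma_a)=2\ii\theta\w e_a\w e_b,\]
so $d^2\tau=0$. In $d\br\tau=d\tau\w\bar\theta-\theta\w d\bar\tau$ the terms containing $\eta$ cancel. The others add up to $\frac12\sum c_{ab}\,dH_{ab}$, so $d^2\pi=0$. Finally, $\eta,\sigma_a\in V^2$, and $d\pi$ is imaginary.
\end{proof}

Call a MaxN pair of dimension $N\geq2$ \emph{graded} if it has a coframe in which $e^N$ is closed and each $d\om^k$ is a combination of the $\om^i\w\om^j$ and $\om^i\w\bar\om^j$ with $i+j=k$. The next construction attaches copies of the adjoint module, as in the tangent Lie algebra, and twists each of them by the grading derivation.

\begin{proposition}\label{stage}
Suppose that there is a graded pair of dimension $N$, of step at most $s$, where $s\geq3$, and with $b_1=b$. Then for every $t\geq1$ there is a graded pair of dimension $t(N+2)$, of step at most $s+1$, and with $b_1=b+t$.
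\end{proposition}

\begin{proof}
Let $\mathfrak k$ be the given algebra. Append $\sigma,\rho$ by \eqref{link} with $e=e^N$. This proves the case $t=1$. We then repeat the following operation $t-1$ times.

Let $m$ be the current dimension, and put $\epsilon=e^m$, which is closed. Introduce new $(1,0)$-forms $\dot\om^1,\dots,\dot\om^N$, of indices $m+1,\dots,m+N$. Extend $\om^k\mapsto\dot\om^k$ to a real derivation $\alpha\mapsto\dot\alpha$ on the forms of $\mathfrak k$. Let $\delta$ be the derivation that multiplies $\om^k$ and $\bar\om^k$ by $k$. It commutes with $d$, so it preserves each $V^j(\mathfrak k)$. For $1$-forms $\alpha$ of $\mathfrak k$ define
\[d\dot\alpha=(d\alpha)^{\boldsymbol\cdot}+\epsilon\w\delta\alpha .\]
The same formula then holds for $2$-forms, and hence $d^2\dot\alpha=\epsilon\w\delta d\alpha-\epsilon\w d\delta\alpha=0$. The form $d\dot\om^k$ has no $(0,2)$-part. It involves $\dot\om^{k-1}$ or its conjugate if $k\geq2$, and $d\dot\om^1=\epsilon\w\theta$. So the extension is MaxN. By induction on $j$, $\alpha\in V^j(\mathfrak k)$ implies $\dot\alpha\in V^{j+1}$.

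The real form $\eta=\dot e/N$ satisfies $d\eta=\epsilon\w e$. Moreover,
\[d(-\ii\dot\om^1)=\ii\theta\w\epsilon,\qquad d\sigma=\ii\theta\w e.\]
Lemma \ref{closing} therefore lets us append $\tau\in V^3$ and $\pi\in V^4$. All the new equations respect the grading by the index, and $\pi+\bar\pi$ is closed. So we have a graded pair of dimension $m+N+2$ and step at most $s+1$.

In a graded pair, $j\in\Dpt$ implies that some $\lambda\om^j+\bar\lambda\bar\om^j\neq0$ is closed, and so that $d\om^j$ has type $(1,1)$. But $d\dot\om^k$ contains the term $k\,\om^m\w\om^k$, and $d\tau$ contains a nonzero multiple of $\theta\w\dot\om^N$. Thus the index of $\pi$ is the only new element of $\Dpt$, and $b_1$ has grown by one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{min}]
Put $b=b_1\geq3$. The algebra $\g$ is generated by $b$ elements, so $\dim\g^{j-1}/\g^j\leq b^j$. Theorem \ref{structure} gives $n/2<\sum_{j=1}^{s-2}b^j<\frac32b^{s-2}$, which is the general lower bound. For $s=4$ it gives $n/2<b+\binom b2$, whence $b>\sqrt n-\frac12$.

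Start from $d\om^2=\theta\w\bar\theta$ and apply \eqref{link} $t-1$ times. This gives a graded pair of dimension $2t$ and step at most $3$, with $b_1=t+2$. After $s-3$ applications of Proposition \ref{stage}, the dimension is at least $2t^{s-2}$, the step is at most $s$, and $b_1=(s-2)t+2$. Take $t=\lceil(n/2)^{1/(s-2)}\rceil$ and truncate.

It remains to improve the construction for $s=4$. Fix $q\geq3$, and take the forms $\theta,\rho_1,\sigma_1,\dots,\rho_q,\sigma_q$ with
\[d\rho_1=\theta\w\bar\theta,\qquad d\sigma_a=\ii\theta\w e_a,\qquad d\rho_{a+1}=\br{\sigma_a},\qquad e_a=\rho_a+\bar\rho_a .\]
For $1\leq a<b\leq q-1$, the form
\[\xi_{ab}=e_a\w\rho_{b+1}+\rho_{a+1}\w e_b+H_{ab}\]
is closed by \eqref{H}, has no $(0,2)$-part, and lies in $\bigwedge^2V^3$. The forms
\[\xi_{ab}+\bar\xi_{ab}=e_a\w e_{b+1}+e_{a+1}\w e_b\]
are linearly independent, because their leading terms $e_a\w e_{b+1}$ are distinct. Enumerate the $\xi_{ab}$ as $\xi_1,\dots,\xi_p$, where $p=\binom{q-1}2$.

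Append $\pi_1,\tau_1,\dots,\pi_p,\tau_p$ as follows. Put $d\pi_1=\br{\sigma_q}+\xi_1$. At stage $l$, the form $\eta_l=\pi_l+\bar\pi_l$ satisfies $d\eta_l=\xi_l+\bar\xi_l$, so Lemma \ref{closing} applies to it. Define $d\tau_l$ by the first formula of \eqref{close}. If $l<p$, define $d\pi_{l+1}$ by the second formula with $\xi_{l+1}$ added. The result is MaxN, of step at most $4$ and dimension $2q+1+2p=q^2-q+3$.

Consider the differentials of $\rho_a-\bar\rho_a$, $\sigma_a$, $\bar\sigma_a$, $\pi_l-\bar\pi_l$, $\tau_l$ and $\bar\tau_l$. Their parts containing $\theta$ or $\bar\theta$ are linearly independent. The $d\eta_l$ have no such part and are themselves independent. Hence $V^1$ is spanned by $\theta,\bar\theta,e_1,\dots,e_q$, and $b_1=q+2$. Take $q=\lceil\sqrt n+\frac12\rceil$ and truncate.
\end{proof}

\section{The structure equations in step three}
We use an elementary fact (compare \cite{Sal,Mil}). If $P\subseteq\g^*_\C$ is a subspace and $\xi\in\bigwedge^2P$ has no $(0,2)$-part, then
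\begin{equation}\label{type}
\xi\in P^{1,0}\w P,
\end{equation}
where $P^{1,0}$ is the space of $(1,0)$-forms in $P$. Indeed, $P^{1,0}$ is the kernel of the projection of $P$ to the $(0,1)$-forms.

\subsection{Alternating pairs}
Consider a MaxN pair of dimension $m\geq3$ and step at most $3$. Call it \emph{alternating} if, for some $\kappa\in\{2,3\}$, it has a coframe with $d\om^2=\theta\w\bar\theta$ such that, for $k\geq3$,
\[de^k=0\quad\text{if }k\equiv\kappa\pmod2,\qquad\qquad \om^k\in V^2\quad\text{otherwise}.\]
Standard pairs are alternating, by \eqref{ids}. In an alternating pair, let $U_0$ be the span of the $\om^k$ of the second kind, and put $U=\C\om^2\oplus U_0$.

The only closed $(1,0)$-forms are the multiples of $\theta$. So \eqref{type} gives $d\tau\in\theta\w V^1$ for $\tau\in U$. In particular, the indices of the second kind are not in $\Dpt$. Thus $V^1=\C\theta\oplus Q$, where $Q$ is spanned by $\bar\theta$ and the closed $e^k$, $k\geq2$. We write $d\tau=\theta\w u(\tau)$, which defines an injective map $u:U\to Q$, and we define $Z$ by \eqref{Z}.

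A combination of the $\om^k$ of the first kind has a differential of type $(1,1)$. If this differential lies in $\bigwedge^2V^1$, it is a multiple of $\theta\w\bar\theta$, and the combination is zero. Therefore
\[V^2=\C\theta\oplus Q\oplus U\oplus\bar U_0,\qquad (V^2)^{1,0}=\C\theta\oplus U .\]

\begin{lemma}\label{cocycles}
The following hold in an alternating pair.
\begin{enumerate}
\item $Z$ is the space of closed forms in $\bigwedge^2V^2$ with no $(0,2)$-part.
\item If $\xi\in Z$ and $\xi+\bar\xi\in\bigwedge^2V^1$, then $\xi$ has the form of the right side of \eqref{B1}.
\item If $\xi\in Z$ is imaginary, then $\xi=\br\tau+2c\,\om^2\w\bar\om^2$ with $\tau\in\C\theta\oplus U$ and $c\in\R$. Moreover, $d\tau=\theta\w(\ii e+ce^2)$ for a closed real form $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The forms \eqref{Z} have the stated properties. Conversely, let $\xi$ have them. As $\xi$ is closed and $\xi(\g^2,\g)=0$, we have $\xi(\g^1,\g^1)=0$. Thus $\xi\in V^1\w V^2$. Together with \eqref{type}, this gives
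\begin{equation}\label{shape}
\xi=\theta\w(\epsilon+\alpha+\bar\tau)+\sum_av_a\w\om^a,\qquad \epsilon\in V^1,\quad\alpha\in U,\quad\tau\in U_0,\quad v_a\in Q,
\end{equation}
where $\om^a$ runs over the basis of $U$. After subtracting forms of the first three kinds in \eqref{Z}, we may assume that $\xi=\sum v_a\w\om^a$. Then $d\xi=\theta\w\sum v_a\w u(\om^a)$. The $u(\om^a)$ are independent, so Cartan's lemma gives $v_a=\sum S_{ab}u(\om^b)$ with $S$ symmetric. Hence $\xi$ is a combination of forms of the fourth kind.

(2) Modulo $V^1$, the space $V^2$ is $\C\om^2\oplus U_0\oplus\bar U_0$, and $\bar\om^2\equiv-\om^2$. Take the components of $\xi+\bar\xi$ along $V^1\otimes U_0$ and $V^1\otimes\om^2$. Their vanishing turns \eqref{shape} into
\[\xi=\br\tau+v\w\om^2+\theta\w\epsilon\]
with $v$ closed and real. By \eqref{ids}, $d\xi=0$ means that $v=-u(\tau)-\overline{u(\tau)}-2(\lambda\bar\theta+\bar\lambda\theta)$ for some $\lambda\in\C$. Replacing $\tau$ by $\tau+\lambda\om^2$ and $\epsilon$ by $\epsilon-\bar\lambda e^2$ gives \eqref{B1}.

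(3) Here $\xi$ has type $(1,1)$, so it lies in $(\C\theta\oplus U)\w(\C\bar\theta\oplus\bar U)$. Since $\xi\in V^1\w V^2$, its only possible term in $U\w\bar U$ is $\om^2\w\bar\om^2$. This gives the formula for $\xi$. Write $d\tau=\theta\w u$ with $u\in Q$. By \eqref{ids}, $u+\bar u\equiv2ce^2$ modulo $\theta,\bar\theta$. Finally, any multiple of $\theta\w\bar\theta$ equals $\ii\theta\w(\mu\theta+\bar\mu\bar\theta)$ for some $\mu$.
\end{proof}

\begin{proposition}\label{normal}
Every alternating pair is isomorphic to a standard pair. If $m\equiv\kappa\pmod2$, this standard pair is unique.
\end{proposition}

\begin{proof}
Suppose first that $m\not\equiv\kappa$. Since $u(\om^\ell)$ has index $\ell-1$, there is a $\tau\in U$ of index $m$ with $u(\tau)=\ii e^{m-1}+\lambda e^2$ for some $\lambda\in\C$. Appending $d\om^{m+1}=\br\tau+(\lambda+\bar\lambda)\om^2\w\bar\om^2$ gives a larger alternating pair. So we may assume that $m\equiv\kappa$.

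Let $E$ be the space of closed real forms modulo the real and imaginary parts of $\theta$. Apply Lemma \ref{cocycles}(3) to the differential of the $(1,0)$-part $\om$ of a closed real form $e$. This defines $T\in\operatorname{End}E$ and $c\in E^*$ by
\[d\om=\br\tau+2c(e)\,\om^2\w\bar\om^2,\qquad d\tau\equiv\theta\w(\ii Te+c(e)e^2)\pmod{\theta\w\bar\theta}.\]
Both $T$ and $c$ kill $e^2$, and they kill $e^3$ if $\kappa=3$. For $k\geq\kappa+2$, the form $\tau$ belonging to $e^k$ has index $k-1$. Hence $Te^k$ has index $k-2$, except that $Te^4=0\neq c(e^4)$ is possible.

The admissible changes of the first two forms are $(\theta,\om^2)\mapsto(\lambda\theta,|\lambda|^2\om^2+\mu\theta)$. For $\lambda=1$, such a change replaces $\tau$ by $\tau-2c(e)\bar\mu\om^2$ modulo $\theta$, and it leaves $T$ and $c$ unchanged. In general it multiplies both $T$ and the endomorphism $C=c(\cdot)e^2$ by $|\lambda|^{-2}$.

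Choose the classes $e^k\in E$, for $k\geq3$ and $k\equiv\kappa$, to be $T^{(m-k)/2}e^m$. Put $c_k=c(e^{k+2})$. Replacing $e^m$ by $\sum p_jT^je^m$, with $p_0=1$, replaces $c_k$ by $\sum p_jc_{k-2j}$. So we can make all the $c_k$ after the first nonzero one vanish.

Next we normalize the first equations. If $\kappa=3$, then $d\om^3=\br{\lambda\om^2+\mu\theta}$ with $\lambda\neq0$. Multiplying $\theta$ by a unit complex number, rescaling $e^m$, and adding a multiple of $\theta$ to $\om^2$, we obtain $d\om^3=\br{\om^2}$. If $\kappa=2$, rescale $e^m$ so that $Te^4=a_2e^2$ with $a_2=1$ or $(a_2,c_2)=(0,1)$. The form $\tau$ belonging to $e^4$ then satisfies
\[d\tau=\theta\w\big((\ii a_2+c_2)e^2+\lambda\bar\theta\big)\]
for some $\lambda$. Adding $\mu\theta$ to $\om^2$ replaces $\lambda$ by $\lambda-(\ii a_2+3c_2)\bar\mu$, so we can make it zero.

Now let $\om^{k+1}$ be the form $\tau$ belonging to $e^{k+2}$. For $k\geq3$, choose the representative of the class $e^k$ so that $d\om^{k+1}=\theta\w(\ii e^k+c_ke^2)$ holds exactly. This alters $\om^k$ only by a multiple of $\theta$, so it does not affect $d\om^k$. Finally, the substitution $\om^j\mapsto\lambda^j\om^j$, with $\lambda$ real, multiplies $c_k$ by $\lambda^{k-2}$. This brings the constants to the values in Definition \ref{standard}.

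For uniqueness, recall that $(T,C)$ is an invariant up to a common positive factor. It determines whether $Te^4=0$, and it determines the first $k$ with $c_k\neq0$. If this $k$ is even and $a_2=1$, then $Ce=c_kT^{k/2}e$ for every $e\in E$ of index $k+2$. This determines $c_2$ when $k=2$, and the sign of $c_k$ when $k\geq4$.
\end{proof}

\subsection{Proofs of Theorem \ref{three} and Corollary \ref{four}}
\begin{proof}[Proof of Theorem \ref{three}]
We first check that the listed equations define pairs of the required kind. The right side of \eqref{B1} is closed by \eqref{ids}, and
\begin{equation}\label{dtop}
de^{n-1}=e^2\w\psi+\theta\w\epsilon+\bar\theta\w\bar\epsilon\in\textstyle\bigwedge^2V^1 .
\end{equation}
Since $d(e^2\w\gamma)=\theta\w e^2\w\psi$ and $d(\bar\epsilon\w\om^2)=-\theta\w\bar\theta\w\bar\epsilon$, the right side of \eqref{B2} is closed too. So (A) and (B) define MaxN pairs in which every $d\om^k$ lies in $\bigwedge^2V^2$. Their words begin with $\sI\sI$ or $\sI\sK\sI$, so the step is exactly $3$ by Lemma \ref{composite}.

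Conversely, let $(\g,J)$ be MaxN with $\nu(\g)=3$ and $n\geq5$. Theorem \ref{structure} gives two rules. If $w_j\neq\sI$ and $j\leq n-3$, then $w_{j+1}w_{j+2}=\sI\sK$. If $w_j\neq\sK$ and $j\geq3$, then $w_{j-2}w_{j-1}=\sI\sK$. If $w_2\neq\sI$, the first rule gives $w_3=\sI$, and the second then gives $w_2=\sK$; put $\kappa=2$. If $w_2=\sI$, the second rule gives $w_3=\sK$; put $\kappa=3$. Iterating the first rule, we find for $3\leq j\leq n-2$ that $w_j=\sK$ if $j\equiv\kappa$ and $w_j=\sI$ otherwise. In addition, $w_{n-1}=\sK$ if $n-1\equiv\kappa$.

We show by induction that the truncation of dimension $j$ is alternating for $3\leq j\leq n-2$. If $w_j=\sK$, some composite $\phi_{j+1}(y)\phi_j(x)$ is nonzero by Lemma \ref{composite}. As $\g^3=0$, it follows that $\gr_j\g^1\neq L_j$, so we can choose $\om^j$ with $de^j=0$. If $w_j\neq\sK$, then $\gr_j\g^2=0$, because $\phi_j$ kills this space. So $V^2$ contains $\om^j$ plus a form of lower index. By induction, every $\bar\om^i$ with $i<j$ is congruent modulo $V^2$ to a $(1,0)$-form of index at most $i$. We can therefore choose $\om^j\in V^2$. This completes the induction.

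Suppose that $\gr_{n-1}\g^2=0$. The same argument lets us choose $\om^{n-1}\in V^2$. Then $d\om^{n-1}\in\theta\w V^1$, so $n-2\in\Dpt$, and the truncation of dimension $n-1$ is alternating. Proposition \ref{normal} and Lemma \ref{cocycles}(1) give (A).

Otherwise $\gr_{n-1}\g^2$ is a line, since $\phi_{n-1}\neq0$ kills it. Put the truncation $\mathfrak m$ of dimension $n-2$ in standard form, and choose $\om^{n-1}$ with $e^{n-1}\in V^2$. Lemma \ref{cocycles}(2) gives \eqref{B1}. The space $V^2$ of the truncation of dimension $n-1$ is $V^2(\mathfrak m)\oplus\C e^{n-1}$. So by \eqref{type},
\[d\om^n=\chi\w e^{n-1}+\xi,\qquad 0\neq\chi\in\C\theta\oplus U,\quad\xi\in\textstyle\bigwedge^2V^2(\mathfrak m).\]
The terms of $d^2\om^n$ containing $e^{n-1}$ show that $d\chi=0$. After rescaling $\om^n$ we have $\chi=\theta$. In a standard pair, $u(U)+\C\theta+\C e^2$ is stable under conjugation. Hence there is a $\gamma\in U$ with $u(\gamma)\equiv\psi$ modulo $\theta$ and $e^2$. Subtracting the closed form $\theta\w e^{n-1}+e^2\w\gamma-\bar\epsilon\w\om^2$ from $d\om^n$ leaves an element of $Z$, by Lemma \ref{cocycles}(1). This is (B).

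The last assertion of the theorem is part of Proposition \ref{normal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{four}]
The proof above determines $\Dpt$ up to the index $n-2$. If $n-2\equiv\kappa$, then $w_{n-2}=\sK$, so $n-1\notin\Dpt$. Otherwise $w_{n-1}=\sK$, so $n\notin\Dpt$. Hence only the four listed sets are possible.

Standard pairs give $m=n$ and $m=n-1$. Case (A), with $\om^{n-1}\in U$ and $d\om^n=\theta\w\om^{n-1}$, gives $m=n-2$. For $m=n-3$, use (B) with all $c_k=0$ and $\om^{n-2}\in U$, and take $\tau=\ii\om^{n-2}$ and $\epsilon=0$. By \eqref{dtop}, $de^{n-1}=2e^{n-3}\w e^2$. A closed real form of index $n-1$ would kill the image of $\phi_{n-2}$. It would thus be a nonzero multiple of $e^{n-1}$ plus an element of $V^2(\mathfrak m)$. But $dV^2(\mathfrak m)\subseteq\theta\w V^1+\bar\theta\w V^1$, and this space does not contain $e^{n-3}\w e^2$ when $n\geq6$. So $n-1\notin\Dpt$.

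In each case $b_1=\lfloor(m+5)/2\rfloor$, and these values fill the range \eqref{gzz}.
\end{proof}

\end{document}
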